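\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{Null boundaries in the Lorentzian Ponzano-Regge model, Minkowski polyhedra and the Koba-Nielsen action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fixed-metric amplitude of three-dimensional Lorentzian gravity is studied on a ball with an arbitrarily triangulated boundary whose edges are spacelike. It is shown to be finite. Under two non-degeneracy conditions, which hold for almost all metrics, its semi-classical limit is proved to be a sum over polyhedra in Minkowski space, weighted by the Regge action and the determinant of the rigidity matrix. The formula is uniform as faces pass from spacelike through null to timelike. A null face is not suppressed: it contributes a universal phase built from a Gamma function. When all faces are null the action takes the Koba-Nielsen form of open string theory.
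\end{abstract}

\section{Introduction}

In this article we calculate the semi-classical limit of the boundary path sum of Lorentzian gravity in $2+1$ dimensions, including the limit in which the boundary becomes null.

O'Loughlin \cite{OL} derived the boundary terms of the Ponzano-Regge model \cite{PR} from BF theory. For fixed boundary metric he found the bulk sum of $6j$ symbols multiplied by a network of $3jm$ symbols, one for each boundary triangle. On a ball both factors reduce, up to sign, to the evaluation of the boundary spin network. He then replaced $SO(3)$ by $SO(2,1)$ in order to discuss horizons. The dihedral angles of a null face diverge, and he argued from this that only the lowest spins and certain chains of isosceles triangles survive on a null boundary. He noted that the argument exchanges two limits, and left the actual null limit as an open calculation.

The Euclidean limit is now well understood, both for the tetrahedron \cite{Roberts} and, under non-degeneracy assumptions, for general boundaries \cite{DGH,CM}. For the Lorentzian model \cite{Freidel} the results known to us concern one tetrahedron without null faces. Davids \cite{Davids} treated the discrete series. Freidel and Louapre \cite{FL} obtained the Regge action from an integral for the square of the $6j$ symbol. Sim\~ao and collaborators \cite{Simao,JSS} treated spacelike edges using regularized coherent states, with a Gaussian constraint added to the vertex. Liu, Ming, Sun, Wu and Yang \cite{LMSWY} related the $6j$ symbols of the modular double to hyperideal anti-de Sitter tetrahedra, whose four faces are spacelike. Venkatesh and Wang \cite{VW} developed the exact theory of the $SO(2,1)$ symbol. For the tetrahedron our integral is, up to normalization, their edge formula.

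We treat every triangulation of the boundary sphere, with spacelike edges and with faces of any causal type. In section 2 we write the amplitude with a local boundary action and show that it is finite. In section 3 we state and prove the main result, equation (\ref{main}). In section 4 we apply it to null boundaries, and find that the selection rule proposed in \cite{OL} does not hold for these amplitudes. The cosmological constant is zero throughout.

\section{The boundary action for $SO(2,1)$}

Let $T$ be a simplicial triangulation of the sphere with $n+3$ vertices, $3n+3$ edges and $2n+2$ faces, where $n\geq1$. Its dual graph $\Gamma$ is trivalent, simple and 3-connected. We identify the edges of $T$ and $\Gamma$. The gauge group is $G=SO(2,1)\simeq PGL(2,\mathbb R)$.

A spacelike edge of length $s_e>0$ carries the spherical principal series representation of spin $-\frac12+is_e$, which acts on functions of $x_e\in\mathbb{RP}^1$. This is the sector relevant to null boundaries, since a triangle with a timelike side is timelike.

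For each edge choose one of its two faces $f,f'$ and put $\sigma_{fe}=s_e$, $\sigma_{f'e}=-s_e$. To a face with sides $1,2,3$ we attach four numbers,
\begin{equation}
\epsilon_0=\sigma_1+\sigma_2+\sigma_3,\qquad \epsilon_{ij}=\sigma_i+\sigma_j-\sigma_k .
\end{equation}
Any two of them have sum or difference $\pm2s_i$, so at most one vanishes. With $x_{ij}=x_i-x_j$, the $3jm$ symbol is replaced by the standard invariant kernel
\begin{equation}
K_f=\Delta_f^{-1/2}e^{i\phi_f},\qquad \Delta_f=|x_{12}x_{13}x_{23}|,\qquad
\phi_f=\sum_{i<j}\epsilon_{ij}\log|x_{ij}| .
\end{equation}
A flat connection on the ball is pure gauge. As usual we therefore define the amplitude by contracting these kernels along $\Gamma$. The boundary action is $\phi=\sum_f\phi_f$ and the measure is $\rho=\prod_f\Delta_f^{-1/2}\prod_e dx_e$.

\subsection{Symmetry and normalization}

Under $g\in G$ the kernel $K_f$ is multiplied by $\prod_i|g'(x_i)|^{-1/2+i\sigma_i}$, so both $\phi$ and $\rho$ are invariant. To divide by the volume of $G$ we fix three of the $x_e$ at distinct values and insert the product $\Delta_0$ of their three distances:
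\begin{equation}
I(s)=\Delta_0\int\prod_{e\ \rm not\ fixed}dx_e\ \prod_fK_f .
\end{equation}

The phase of the normalization comes from the Fourier transform
\begin{equation}\label{fourier}
|u|^{-\frac12+i\epsilon}=\frac{e^{2i\vartheta(\epsilon)}}{\sqrt{2\pi}}\int dp\,|p|^{-\frac12-i\epsilon}e^{ipu},
\qquad
\vartheta(\epsilon)={\rm Im}\log\Gamma\Big(\frac14+\frac{i\epsilon}2\Big)+\frac\epsilon2\log2 .
\end{equation}
We split $\vartheta=w+\eta$, where $w(\epsilon)=\frac\epsilon2(\log|\epsilon|-1)$. The function $\eta$ is odd and continuous, and by Stirling's formula
\begin{equation}\label{stirling}
\eta(0)=0,\qquad \eta(\epsilon)=-\frac\pi8\sgn\epsilon+O(1/|\epsilon|).
\end{equation}
Let $\sum_\epsilon$ run over the four numbers of every face, and note that $\sum_\epsilon\epsilon=0$. The normalized amplitude is
\begin{equation}\label{Z}
Z_T(s)=(2\pi)^{-2n}\exp\Big(-i\sum_\epsilon\vartheta(\epsilon)\Big)\,I(s).
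\end{equation}
It is real and independent of the choice of signs $\sigma$ (appendix A).

Suppose that two balls are glued along a boundary triangle. Fixing the three variables of that triangle factorizes the integral, and the kernels of the two glued faces multiply to $1/\Delta_0$. Since $\vartheta$ is odd,
\begin{equation}\label{glue}
Z_{T_1\#T_2}=Z_{T_1}Z_{T_2}.
\end{equation}
In particular a ball built by stacking tetrahedra has the product of their $6j$ symbols as its amplitude.

\subsection{Finiteness}

We need a compact space on which to integrate. Call a set of edges \emph{cyclic} if it contains a cycle of $\Gamma$, and \emph{acyclic} otherwise. Any two cyclic sets with acyclic complements intersect. Extend the family of all such sets to a maximal family $\mathcal B$ of pairwise intersecting sets. It contains exactly one of each pair of complementary sets, and no singleton.

A \emph{cluster} of a configuration $(x_e)$ is a maximal set of edges on which $x_e$ has the same value. Put
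\[
M=\{x:\ \mbox{no cluster belongs to }\mathcal B\}/G .
\]
This is a real form of a compactification studied in \cite{NP}. Every point has at least three clusters, so fixing three distinct values gives smooth charts.

The space $M$ is compact and Hausdorff. Indeed, any sequence of configurations of distinct points has a subsequence converging to a stable tree of projective lines. Its limits modulo $G$ with at least three clusters are the contractions of this tree onto one of its lines. Direct each link of the tree towards the side whose marked points form a set in $\mathcal B$. A contraction lies in $M$ exactly when its line is a sink. A sink exists, and it is unique because two sinks would give disjoint members of $\mathcal B$. So the subsequence has exactly one limit in $M$.

In a chart, the singular factors of $\rho$ are $|x_e-x_{e'}|^{-1/2}$, where $e,e'$ lie in one face and in one cluster. By the usual power counting in ordered sectors, $\rho$ is integrable if every subset $Q$ of a cluster with $|Q|\geq2$ has a positive degree of convergence. If $k_f$ sides of $f$ lie in $Q$, this degree is
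\[
|Q|-1-\frac12\sum_f\binom{k_f}2=\frac14\sum_fk_f(3-k_f)-1=\frac m2-1,
\]
where $m$ counts the faces meeting both $Q$ and its complement. Each of these two sets has at least two edges, and so meets at least three faces. If $m\leq2$, the $m$ shared faces would disconnect $\Gamma$. Hence $m\geq3$, the integral converges absolutely, and
\begin{equation}
|Z_T(s)|\leq Z_T(0)<\infty .
\end{equation}
For $SL(2,\mathbb C)$ networks a finiteness theorem of this kind is due to Kami\'nski \cite{Kaminski}.

\section{The semi-classical limit}

Identify Minkowski space with $sl(2,\mathbb R)$, with $X\cdot Y=\frac12{\rm tr}\,XY$. A \emph{realization} $P$ of the metric $s$ is a choice of vertex positions $r_v$ with squared edge lengths $s_e^2$, up to translations and $G$. Self-intersections are allowed. The oriented sides $X_{fe}$ satisfy the closure and matching conditions
\begin{equation}
\sum_{e\in f}X_{fe}=0,\qquad X_{fe}+X_{f'e}=0 ,
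\end{equation}
and on a sphere every solution of these comes from vertex positions.

We call $P$ \emph{rigid} if the differential of $r\mapsto(s_e^2)$ is onto. Then every infinitesimal deformation preserving the lengths is a rigid motion. Moreover $P$ is not planar and no face is collinear, since either would make the rows of the differential dependent. Fix a face $f_0$ and define, in orthonormal coordinates,
\begin{equation}
D_P=\left|\det\Big(\frac{\partial(s_e^2/2)}{\partial r_v}\Big)_{e\notin f_0,\ v\notin f_0}\right| .
\end{equation}
This is the rigidity determinant of \cite{WW}. It is homogeneous of degree $3n$, and we shall see that it does not depend on $f_0$. For a tetrahedron it is six times the volume.

To define the dihedral angle at $e$, conjugate $X_{fe}$ to ${\rm diag}(s_e,-s_e)$. Let $b_f$ and $c_f$ be the upper and lower off-diagonal entries of another side of $f$, and similarly for $f'$. The real Lorentzian angle and the Regge action are
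\begin{equation}\label{regge}
\Theta_e=\frac12\log\Big|\frac{c_f}{b_f}\Big|-\frac12\log\Big|\frac{c_{f'}}{b_{f'}}\Big|,\qquad
S_P=\sum_es_e\Theta_e .
\end{equation}
Thus $\Theta_e$ is the difference between the rapidities of the two faces about their common edge.

If $s_3$ is the longest side of $f$, put $d_f=s_1+s_2-s_3$. The face is spacelike, null or timelike according as $d_f$ is positive, zero or negative. The sides of a non-collinear null face span a Borel subalgebra. They have a unique common eigenline $\nu_f\in\mathbb{RP}^1$, the null normal, with eigenvalues
\begin{equation}
(\tau_{f1},\tau_{f2},\tau_{f3})=\chi_f\,(s_1,s_2,-s_3),\qquad\chi_f=\pm1 .
\end{equation}
Conversely, if two sides share an eigenline then the face is null.

We call a boundary metric $\ell^0$ \emph{regular} if it satisfies two conditions.
\begin{itemize}
\item[(C)] No signed sum $\sum_{e\in C}\pm\ell^0_e$ vanishes, where $C$ is a simple closed edge path of $T$ with vertices strictly on both sides.
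\item[(R)] Every realization is rigid.
\end{itemize}
Zero-sum cycles also occur in the theory of flexible polyhedra \cite{GGLS}. Condition (R) excludes caustics. Almost every metric is regular, and this remains true when tree-like patches of faces are required to be null (appendix B).

\medskip
\noindent{\bf Theorem.} {\it A regular metric $\ell^0$ has finitely many realizations $P$. They continue smoothly to all $\ell$ in a neighbourhood $U$ of $\ell^0$, and $S_P$ extends continuously to all of $U$. For $s=\lambda\ell$ and $\lambda\to\infty$, uniformly in $\ell\in U$,
\begin{equation}\label{main}
Z_T(s)=\sum_P\frac{\exp i\Big(S_P(s)+\sum_f\chi_f\,\eta(d_f(s))+\frac\pi4\mu_P\Big)}{\sqrt{(8\pi)^nD_P(s)}}
+O(\lambda^{-\frac{3n}2-1}).
\end{equation}
The inner sum is over the faces that are null at $\ell^0$. The constant $\mu_P\in\frac12\mathbb Z$ is given by (\ref{mu}). If there is no realization, $Z_T$ decreases faster than any power of $\lambda$.}
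\medskip

The difficulty is that a realization with null faces can lie on the singular locus of the integrand. We first treat the ordinary stationary points and then analyse this locus.

\subsection{Ordinary stationary points}

A matrix in $sl(2,\mathbb R)$ with eigenvector $(x,1)$ and eigenvalue $\sigma$ has the form
\begin{equation}\label{X}
X(\sigma,x,p)=\begin{pmatrix}xp-\sigma&2\sigma x-x^2p\\ p&\sigma-xp\end{pmatrix}=-X(-\sigma,x,-p).
\end{equation}
Its other eigenline is $x-2\sigma/p$. Closure of a face reads
\[
\sum p_i=0,\qquad\sum x_ip_i=\sum\sigma_i,\qquad\sum x_i^2p_i=2\sum\sigma_ix_i .
\]
For distinct $x_i$ the unique solution is $p_i=\partial\phi_f/\partial x_i$. Matching then says $\partial\phi/\partial x_e=0$.

So for a metric without null faces, stationary points and realizations correspond one to one, with $x_e$ the eigenline of $X_{fe}$ for $\sigma_{fe}$. These configurations lie in $M$, because their clusters are matchings of $\Gamma$ and the complement of a matching is in $\mathcal B$.

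Let $\psi(s)$ be the stationary value of $\phi$. Let $f$ have sides $1,2,3$ with $\sigma_1=s_1$, and let $f'$ have sides $1,4,5$. In the frame of (\ref{regge}) we have $x_1=\infty$, so $\partial\psi/\partial s_1=\log|x_{45}/x_{23}|$ and $c_f=p_2=\epsilon_{23}/x_{23}$. The diagonal entry of $X_2$ is $X_1\cdot X_2/\sigma_1$, which gives Heron's formula in the form
\begin{equation}\label{heron}
4s_1^2\,b_fc_f=4\sigma_1^2\sigma_2^2-(\sigma_3^2-\sigma_1^2-\sigma_2^2)^2=\epsilon_0\epsilon_{12}\epsilon_{13}\epsilon_{23}.
\end{equation}
Hence
\[
\frac12\log\Big|\frac{c_f}{b_f}\Big|=\log 2s_1-\log|x_{23}|-\frac12\log\Big|\frac{\epsilon_0\epsilon_{12}\epsilon_{13}}{\epsilon_{23}}\Big| .
\]
Subtract the same expression for $f'$ and use $w'(\epsilon)=\frac12\log|\epsilon|$. This shows that $\Theta_e$ is the derivative of $\psi-\sum_\epsilon w(\epsilon)$ with respect to $s_e$. That function is homogeneous of degree one, since $\sum_\epsilon\epsilon=0$. By Euler's identity,
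\begin{equation}\label{phase}
S_P=\psi-\sum_\epsilon w(\epsilon).
\end{equation}

Let $H$ be the Hessian of $\phi$ in the $3n$ free variables. We show in appendix A that the modulus of the stationary phase term of $Z_T$ is
\begin{equation}\label{modulus}
(2\pi)^{-2n}\,\frac{(2\pi)^{3n/2}\,\Delta_0}{\sqrt{|\det H|\prod_f\Delta_f}}=\frac1{\sqrt{(8\pi)^nD_P}} .
\end{equation}
The left side is independent of the gauge, so $D_P$ is independent of $f_0$.

\subsection{Cyclic clusters}

From now on $\phi$ and the $\epsilon$ are evaluated at $\ell$, so the integrand is $e^{i\lambda\phi}\rho$. Suppose that near some point there is a smooth vector field $W$ such that $W\log|x_{ij}|$ is smooth for every pair of sides of every face, and such that $W\phi\neq0$ at the point for $\ell=\ell^0$. Then $W\phi$ and ${\rm div}_\rho W$ are smooth, and the flow of $W$ preserves the singular locus. We may integrate by parts any number of times without boundary terms. A smooth cutoff near the point thus gives $O(\lambda^{-\infty})$, uniformly for $\ell$ near $\ell^0$. We call such a point \emph{negligible}.

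We claim that a point $x^0\in M$ with a cyclic cluster $Q$ is negligible. We may work before gauge fixing, by inserting a bump function on $G$. Put $Q$ at $0$, with no $x^0_e$ at infinity.

Since $Q\notin\mathcal B$, the complement of $Q$ also contains a cycle. Let $B$ be the set of faces in a 2-edge-connected component of $Q$ that contains a cycle. Each face of $B$ has at least two sides in $Q$ leading to faces of $B$, so the cycle in the complement avoids $B$. Let $A'$ be the component of $\Gamma-B$ containing that cycle, and let $A$ consist of all other faces.

Both $A$ and $A'$ are connected and contain cycles. The edges between them therefore form a simple closed path $C$ of $T$ with vertices on both sides. Each edge of $C$ belongs to a face of $B$, and no face of $B$ has two of them. Define $W=\sum W_e\partial/\partial x_e$ as follows.
\begin{itemize}
\item $W_e=x_e$ if both faces of $e$ are in $A$, or if $e\in C\cap Q$.
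\item $W_e=x_c$ if $e\in Q$ lies in $A'$ and is joined to some $c\in C\cap Q$ by a path of $Q$ inside $A'$. There is at most one such $c$, as otherwise the path between two of them would be part of $B$.
\item $W_e=0$ otherwise.
\end{itemize}

On a face of $A$ with no side in $C\setminus Q$, the field is a dilation of all three variables, and $W\phi_f=\sigma_1+\sigma_2+\sigma_3$. If instead side 3 is in $C\setminus Q$, only $x_1$ and $x_2$ are dilated, and at $x^0$ we get $W\phi_f=\sigma_1+\sigma_2-\sigma_3$. On a face of $A'$, sides in the same cluster have equal $W_e$, and all the $W_e$ vanish at $x^0$, so $W\phi_f=0$ there.

In every case $W\log|x_{ij}|$ is smooth. Summing over faces, the edges interior to $A$ cancel and
\[
W\phi(x^0)=\sum_{e\in C}\pm\ell^0_e .
\]
This is non-zero by (C), which proves the claim.

\subsection{Pinched faces}

Now let all clusters of $x^0$ be acyclic. Call a face \emph{pinched} if two or three of its sides lie in one cluster, and let $N$ be the set of pinched faces, possibly empty. For a double pinch put $t=x_{12}=u$. For a triple pinch put $t=(x_{13},x_{23})=(u,ua)$, which blows up the origin into a circle $a\in\mathbb{RP}^1$.

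The clusters are forests, so the variables $t_f$ of different faces are independent. They extend to linear coordinates $(t,y)$ on $M$. The singular factor of a pinched face is, in the two cases,
\[
|u|^{-\frac12+i\lambda\epsilon_{12}}du,\qquad
|u|^{-\frac12+i\lambda\epsilon_0}\,\frac{e^{i\lambda g(a)}}{\sqrt{|a(1-a)|}}\,du\,da ,
\]
where $g(a)=\epsilon_{23}\log|a|+\epsilon_{12}\log|1-a|$. Write $\epsilon_f$ for $\epsilon_{12}$ or $\epsilon_0$ respectively. The remaining terms of the action form a smooth function $\phi^{\rm reg}(t,y)$.

If some $\epsilon_f$ is non-zero at $\ell^0$, the point is negligible, using $W=u\partial_u$. So we may assume that all the $\epsilon_f$ vanish, and the pinched faces are null. The other three numbers of each such face are then non-zero. Hence the points with $a=0,1,\infty$ are negligible, using $a\partial_a$ and its permutations.

Put $z=(y,a)$ and $\tilde\phi=\phi^{\rm reg}+\sum g(a_f)$. What remains are integrals
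\begin{equation}\label{J}
J=\int du\,dz\ h(u,z)\,e^{i\lambda\tilde\phi(u,z)}\prod_{f\in N}|u_f|^{-\frac12+i\lambda\epsilon_f},
\end{equation}
with $h$ smooth and supported near a point $(0,z^0)$. This point is negligible unless $\partial_z\tilde\phi=0$ there, in which case we call it \emph{critical}.

Inserting (\ref{fourier}) with $p=\lambda q$ gives the phase
\begin{equation}
\Phi(u,z,q)=\tilde\phi+\sum_{f\in N}\big(q_fu_f-\epsilon_f\log|q_f|\big).
\end{equation}
Let $k_f=-\partial\phi^{\rm reg}/\partial t_f$. The stationary equations are $\partial_y\phi^{\rm reg}=0$ together with
\begin{equation}\label{eqs}
\begin{array}{ll}
q=k,\quad uq=\epsilon_{12}&\mbox{(double pinch)},\\[2pt]
q=k_1+ak_2,\quad uq=\epsilon_0,\quad uk_2=g'(a)\qquad&\mbox{(triple pinch)}.
\end{array}
\end{equation}
A critical point solves these at $\ell^0$, with $q^0=-\partial_u\tilde\phi$. We need three facts about this solution.

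\smallskip
\emph{It defines a realization.} Replace the singular part of $\phi_f$ by $k_f\cdot t_f$, and let $p_{fe}$ be the derivative with respect to $x_e$ at fixed $k_f$. Define $X_{fe}$ by (\ref{X}).

Regard (\ref{eqs}) as equations in independent variables $\sigma,u,a,k,q$. They can be solved for $q$ and $\epsilon_{12}$, or for $q$, $\epsilon_0$ and $\epsilon_{23}$. So they define a smooth manifold in which $u\neq0$ is dense. For $u\neq0$ they say that $p_{fe}=\partial\phi_f/\partial x_e$, which gives closure. Closure therefore holds on the whole manifold, and to first order along any solution of the linearized equations.

Matching at the edges that are not gauge fixed follows from the definition of $k$ and from $\partial_y\phi^{\rm reg}=0$. The mismatches at the three fixed edges add to zero, by summing closure over all faces. They are multiples of three linearly independent null matrices, so they vanish too. This argument also holds to first order.

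\smallskip
\emph{Each $q^0_f$ is non-zero.} For a double pinch, $q=0$ gives $p_1=2\sigma_1/x_{13}$, $p_2=2\sigma_2/x_{13}$ and $p_3=2\sigma_3/x_{31}$. All three sides then have the eigenlines $x_1$ and $x_3$.

For a triple pinch with $\epsilon_0=0$, the function $g'$ has one zero, which is simple, at $a=-\sigma_1/\sigma_2$. Then $q=0$ gives $p_1/\sigma_1=p_2/\sigma_2$, so sides 1 and 2 have the same two eigenlines. In either case the face would be collinear, contrary to (R).

\smallskip
\emph{The Hessian $\Phi''$ is non-degenerate.} A null vector of $\Phi''$ gives a first order deformation of the realization with fixed lengths. By (R) it has the form $\delta X_{fe}=[\xi,X_{fe}]$. It preserves the three gauge-fixed eigenlines, so $\xi=0$. Thus $\delta x=\delta p=0$, and hence $\delta u=\delta y=\delta k=0$. The last equation of (\ref{eqs}) now gives $g''(a)\delta a=0$. So $\delta a=0$, and finally $\delta q=0$.

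\subsection{The sum over polyhedra}

Take the support of $h$ small. For $q$ outside a small neighbourhood of $q^0$, integration by parts in $u$ gains arbitrary powers of $\lambda^{-1}(1+|q|)^{-1}$, and $\prod|q_f|^{-1/2}$ is locally integrable. Near $q^0$ the phase and amplitude are smooth, also in $\ell$. Stationary phase with parameters \cite[Theorem 7.7.6]{Hormander}, in $3n+|N|$ variables, gives
\[
J=\lambda^{-\frac{3n}2}\big(R(\ell)+O(\lambda^{-1})\big)
\exp i\Big(\lambda\Phi_c+\frac\pi4\sgn\Phi''+\sum_{f\in N}\big[2\vartheta(\lambda\epsilon_f)-\lambda\epsilon_f\log\lambda\big]\Big).
\]
Here $\sgn\Phi''$ is the signature. The modulus $R$ and the critical value $\Phi_c$ are smooth in $\ell$, and the error is uniform.

By compactness, finitely many of the neighbourhoods considered above cover $M$. For a nearby metric without null faces, a negligible neighbourhood contains no stationary point. A critical one contains exactly one, the continuation of its centre.

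By (R), every realization of $\ell^0$ continues to such metrics. It therefore arises from one of the finitely many critical points. This point is unique, because the realization determines $x$ and the lengths determine $a$. So the critical points are labelled by the realizations, and we may take each cutoff equal to one near its critical point.

It suffices to identify $R$ and $\Phi_c$ for metrics without null faces, since these are dense. There $q_f=\epsilon_f/u_f$, so
\[
\Phi_c=\psi-2\sum_{f\in N}w(\epsilon_f).
\]
With (\ref{phase}) this shows that $S_P$ extends continuously.

Eliminating $q$ from $\Phi$ returns $\phi$ up to a constant. We have $\partial_q^2\Phi=\epsilon_f/q^2$ and $|q|^{-1/2}|\epsilon_f/q^2|^{-1/2}=|u|^{-1/2}$. So $R$ is the ordinary stationary phase modulus, which is given by (\ref{modulus}). Including the normalization (\ref{Z}), the total phase is
\[
S_P(s)+\frac\pi4\sgn\Phi''-\sum_\epsilon\eta(\lambda\epsilon)+2\sum_{f\in N}\eta(\lambda\epsilon_f).
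\]
For the numbers $\epsilon$ that are non-zero at $\ell^0$ we use (\ref{stirling}). They combine with the signature into
\begin{equation}\label{mu}
\mu_P=\sgn\Phi''+\frac12\sum_{\epsilon\neq0}\sgn\epsilon\qquad\mbox{at }\ell^0 .
\end{equation}

Each null face has one further number $\epsilon_f=\sum_i\zeta_i\sigma_i$, where $\zeta$ is $(+,+,+)$ or a permutation of $(+,+,-)$. It contributes $+\eta(\lambda\epsilon_f)$ if the face is pinched and $-\eta(\lambda\epsilon_f)$ if it is not. Define a sign $\kappa$ by $(\zeta_i\sigma_i)=\kappa(\ell_1,\ell_2,-\ell_3)$, so that $\epsilon_f=\kappa d_f$.

The face is pinched exactly when $x_i=\nu_f$, that is $\tau_{fi}=\sigma_i$, for the sides with $\zeta_i=+$. This happens exactly when $\chi_f=\kappa$. In both cases the contribution is therefore $\chi_f\eta(\lambda d_f)$. This completes the proof of (\ref{main}).

\section{Null boundaries and the string action}

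For a tetrahedron condition (C) is empty, and (R) holds whenever the Cayley-Menger polynomial $V^2$ is non-zero. If $V^2>0$ there is no realization. If $V^2<0$ there are two, $P$ and $-P$, with opposite $S$ and $\chi_f$.

The action is not identically zero near $\ell^0$, since its derivative $\Theta_e$ changes when a vertex is boosted about $e$. The reality of $Z$ then forces $\mu_{-P}=-\mu_P$ modulo 8. Hence
\begin{equation}\label{sixj}
\begin{Bmatrix}s_1&s_2&s_3\\ s_4&s_5&s_6\end{Bmatrix}
=\frac{\cos\big(S_P+\sum_f\chi_f\eta(d_f)+\frac\pi4\mu_P\big)}{\sqrt{12\pi|V|}}+O(\lambda^{-5/2}).
\end{equation}
This holds uniformly near every non-degenerate Minkowski tetrahedron with spacelike edges, with any number of null faces.

We can now see why the selection rule of \cite{OL} fails here. The three angles of a null face do diverge, but the divergences cancel in the action. By section 3.4, $S_P$ is a smooth function plus $\frac12\sum_f\chi_fd_f\log|d_f|$. (For a classical treatment of the Regge action with null faces see \cite{Sorkin}.) The term $\eta$ removes even this singularity, replacing $w(d_f)$ by the analytic function $\vartheta(d_f)$. The crossover from spacelike to timelike takes place while $d_f$ is of the order of the Planck length, and at leading order it affects only the phase of each term.

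\subsection{Boundaries that are entirely null}

Let all faces of $P$ be null and non-collinear. Let $m_{fe}$ be the eigenline of $X_{fe}$ other than $\nu_f$, in a chart where all these points are finite. Approach $P$ by polyhedra without null faces. At each edge use the basis of eigenvectors tending to $(\nu_f,1)$ and $(m_{fe},1)$. Then (\ref{regge}) reads
\[
S_P=\sum_f\sum_{i\in f}\frac{\tau_i}2\log\Big|\frac{c_i}{b_i}\Big| ,
\]
where $b_i,c_i$ are the off-diagonal entries of another side of $f$ in the basis of side $i$. Eliminate $c_i$ by (\ref{heron}). The logarithm of Heron's product is multiplied by $\sum_i\tau_i=\pm d_f$, and drops out in the limit. Each face is left with $-\sum_i\tau_i\log|2\tau_ib_i|$.

Put $y_i=1/(\nu_f-m_{fi})$. In the limit side $j$ is $X(\tau_j,\nu_f,2\tau_jy_j)$. Applying it to $(m_{fi},1)$ gives $b_i=2\tau_j(y_i-y_j)/y_i$. Closure says $\sum\tau_i=\sum\tau_iy_i=0$, so
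\begin{equation}\label{ratio}
(y_2-y_3,\ y_3-y_1,\ y_1-y_2)\propto(\tau_1,\tau_2,\tau_3).
\end{equation}
Hence $|\tau_ib_iy_i|$ is independent of $i$, and the face contributes $-\sum_i\tau_i\log|\nu_f-m_{fi}|$.

At an edge between coplanar faces, $\nu$ and $m$ agree while $\tau$ changes sign, so the two terms cancel. At any other edge, which we call a crease, $m_{fe}=\nu_{f'}$ and $\tau_{fe}=\tau_{f'e}=\tau_e$. Therefore
\begin{equation}\label{KN}
S_P=-2\sum_{{\rm creases}\ e=(ff')}\tau_e\log|\nu_f-\nu_{f'}| .
\end{equation}
This is a Koba-Nielsen action. The null normals play the role of insertion points and the signed lengths that of Mandelstam invariants. The null condition $\sum_i\tau_i=0$ is momentum conservation. Summing $\sum_i\tau_iy_i=0$ over a maximal coplanar patch shows that (\ref{KN}) is stationary in the normal of that patch. The normals thus solve the scattering equations \cite{CHY}.

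The simplest example is the lightlike tetrahedron \cite{MS}, whose pairs of opposite edges have lengths $\alpha$, $\beta$ and $\alpha+\beta$. Here $V^2=-\alpha^2\beta^2(\alpha+\beta)^2/9$. All edges are creases, so the four $\chi_f$ agree, and we take $P$ to have $\chi_f=1$. Sending $\nu_4$ to infinity, (\ref{ratio}) gives $|\nu_f-\nu_{f'}|\propto s_e$ for the other three normals. This determines (\ref{KN}).

To find $\mu_P$, choose the signs $\sigma$ so that $x_e=\nu_f$ on two sides of each of the faces $1,2,3$, and on no side of face 4. There are no variables $z$, and $\partial_q^2\Phi=0$, so $\sgn\Phi''=0$. The non-zero $\epsilon$ are $2\sigma_{fe}$ on the first three faces and $-2\sigma_{4e}=2\tau_{4e}$ on the fourth. The signs of all the $\sigma_{fe}$ add to zero, so $\mu_P=\sum_e\sgn\tau_{4e}=1$. We obtain
\begin{equation}
\begin{Bmatrix}\alpha&\beta&\alpha+\beta\\ \alpha&\beta&\alpha+\beta\end{Bmatrix}
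=\frac{\cos\Big(2\alpha\log\frac{\alpha+\beta}\alpha+2\beta\log\frac{\alpha+\beta}\beta+\frac\pi4\Big)}{\sqrt{4\pi\alpha\beta(\alpha+\beta)}}+O(\lambda^{-5/2}).
\end{equation}
By (\ref{glue}), stacking $n$ copies gives an entirely null boundary whose amplitude is the $n$th power of this. For $\alpha\neq\beta$ its triangles are large and scalene, and yet the amplitude decays only as a power.

Null boundaries of arbitrary complexity are obtained as follows. Take any regular metric with spacelike faces on any $T$. On a face with sides $t_1+t_2$, $t_1+t_3$, $t_2+t_3$ glue a tetrahedron with remaining edges $t_1,t_2,t_3$. Its three new faces are null. Its apex lies above the incentre, at a time equal to the inradius, so its volume is non-zero. Capping every face gives an entirely null boundary. Its amplitude is (\ref{main}) multiplied by one factor (\ref{sixj}) for each cap.

\subsection{What remains}

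We have not treated timelike boundary edges, or the quantum group deformation that \cite{OL} had in view for $AdS_3$. Nor does (\ref{main}) cover flexible boundaries. These matter for horizons, since a vertex surrounded by coplanar null faces can slide along the null generator without changing any length. An entropy calculation would have to include these zero modes, and we make no claim about it here.

\appendix
\bigskip
\noindent{\bf\Large Appendices}

\section{Two identities}

\emph{Independence of the signs.} Let $F_\sigma$ be the standard intertwiner between the principal series with labels $\sigma$ and $-\sigma$. In an affine chart it is the Fourier multiplier $|p|^{2i\sigma}$. On the circle it is a pseudodifferential operator of order zero. The pair $F_\sigma,F_{-\sigma}$ preserves the integral of a product of two functions, and hence of two distributions with disjoint singular supports.

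In the frame $x_2=0$, $x_3=\infty$, two applications of (\ref{fourier}) in the variable $x_1$ give
\[
F_{\sigma_1}K(\sigma_1,\sigma_2,\sigma_3)=e^{2i\vartheta(\epsilon_{12})+2i\vartheta(\epsilon_{13})}K(-\sigma_1,\sigma_2,\sigma_3).
\]
Reversing $\sigma_1$ sends $(\epsilon_{12},\epsilon_{13})$ to $(-\epsilon_{13},-\epsilon_{12})$ and exchanges $\epsilon_0$ with $\epsilon_{23}$. So $F_{\sigma_1}$ maps the kernel normalized as in (\ref{Z}) to the normalized kernel with $\sigma_1$ reversed.

Apply this to the integral over a single $x_e$, with the gauge fixed on other edges. It shows that $Z_T$ is unchanged when the signs on $e$ are reversed. Reversing all signs conjugates $Z_T$, which is therefore real.

\medskip
\emph{The determinant.} Let $P$ be rigid without null faces, and fix the gauge on the sides of $f_0$. By (\ref{X}) the Minkowski volume element is $d^3X=|\sigma|\,d\sigma\,dx\,dp$. It follows that
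\[
\int d^3p\ \delta^3(X_1+X_2+X_3)=\frac2{\Delta_f},
\]
and that near a matched pair
\[
\delta^3(X+X')=|\sigma|^{-1}\delta(\sigma+\sigma')\,\delta(x-x')\,\delta(p+p').
\]

Take independent vectors $X_{fe}$ for all $f\neq f_0$. For $e\notin f_0$ use the measure $d^3X_{fe}$. For $e\in f_0$ hold $\sigma$ and $x$ fixed and use $dp$. Impose by delta functions closure for all $f\neq f_0$ and matching for all $e\notin f_0$. We evaluate the resulting measure near $P$ in two ways. Below, products over $e$ and $v$ omit the edges and vertices of $f_0$.

First use the two formulae above. This gives
\[
\prod_{f\neq f_0}\frac2{\Delta_f}\prod_es_e\,ds_e\,dx_e\,\delta\Big(\frac{\partial\phi}{\partial x_e}\Big)
=\frac{2^{2n+1}\Delta_0}{|\det H|\prod_f\Delta_f}\prod_es_e\,ds_e .
\]

Alternatively, impose matching first. The sum of the closure conditions is closure of $f_0$, and integrating over its three $p$ gives $2/\Delta_0$. The other conditions are solved by vertex positions. The Jacobian is one, because the cochain complex of the sphere is exact over the integers in the middle degree and has no torsion. This gives
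\[
\frac2{\Delta_0}\prod_vd^3r_v=\frac2{\Delta_0D_P}\prod_es_e\,ds_e .
\]
Hence $|\det H|\prod_f\Delta_f=4^n\Delta_0^2D_P$, which is (\ref{modulus}).

\section{Regular metrics}

Let $N_0$ be a set of faces, possibly empty, that can be ordered so that each meets the union of its predecessors in one edge, in one vertex, or not at all. Any triangulated polygon without interior vertices is an example. Choose a longest side in each of these faces. We show that almost every metric with $d_f=0$ for $f\in N_0$ is regular.

No vertex is surrounded by faces of $N_0$, since the last of them would meet its predecessors in two edges. Suppose that a signed sum as in (C) vanished on an open set of our metrics. It would then equal $\sum_ft_fd_f$, with $t_f=0$ outside $N_0$. Edges off $C$ have coefficient zero, so $|t_f|$ is constant on each side of $C$. Each side has an interior vertex, and hence a face outside $N_0$. So $t=0$, a contradiction, and (C) holds almost everywhere. The same argument shows that almost everywhere no further face is null. In particular no realization is wholly collinear, and the isometry group has six-dimensional orbits.

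Now fix the lengths of the $E_0$ edges of the faces in $N_0$, and place the vertices in the given order. Each new vertex is attached by at most two of these edges. A vertex that completes a null triangle moves on the conic $bc=0$, by (\ref{heron}), and the triangle is collinear only at $b=c=0$.

Thus the configurations with no collinear face in $N_0$ form a manifold of dimension $3n+9-E_0$, on which the $E_0$ constraints are independent. By Sard's theorem, almost all values of the other $3n+3-E_0$ lengths are regular values on this manifold, and the realizations over them are rigid. The configurations with a collinear face in $N_0$ have dimension at most $3n+2-E_0$ modulo isometries, so their lengths form a set of measure zero. Hence (R) holds almost everywhere.

\end{document}
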